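\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\usepackage[hmargin=28mm,top=30mm,bottom=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{The Zero-Noise Limit of Stochastically Perturbed Convex Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a convex billiard whose reflection angle receives an independent random kick of size $\epsilon$ at every collision.
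We prove that on every $C^\infty$ table of positive curvature the stationary measure converges in total variation as $\epsilon\to0$.
No assumption is made on the ergodic components of the deterministic billiard.
The limit is the unique solution of a linear equation posed on the Sobolev first integrals of the billiard map.
It is never the cosine law, it determines the table, and it gives the reflection angle a uniform distribution if and only if the table is an ellipse.
On a generic $C^2$ table, by contrast, the stationary measures converge to the cosine law along a sequence of noise amplitudes.
\end{abstract}

\maketitle

\section{Introduction}

Randomly reflected billiards model a gas particle in a container with rough walls, and their ergodic properties are known for many reflection laws, see for instance \cite{Eva,CPSV,FZ}.
Markarian, Rolla, Sidoravicius, Tal and Vares \cite{MRSTV} considered walls that are almost mirrors: after each specular reflection in a convex table, the angle receives an independent kick of size $\epsilon$.
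They proved that this Markov chain converges exponentially fast to a unique stationary measure $\nu_\epsilon$.

Their theorem does not say what $\nu_\epsilon$ looks like.
A smooth convex billiard has uncountably many ergodic components.
They may form a mixture of invariant curves, islands and chaotic layers for which no general description is known, and the noise has to distribute the mass among them.
The basic question is whether it does so in a definite way as $\epsilon\to0$, and if so how.
It is asserted without proof in \cite[Section~2]{MRSTV} that $\nu_\epsilon$ is close to the cosine law for small $\epsilon$.
The disk, where the angle performs a random walk on $[0,\pi]$, shows that this cannot always be true.

We answer the question for every smooth table of positive curvature.
The limit exists, has a bounded density and does not depend on the law of the kicks.
Its density relative to the cosine law is a first integral.
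This first integral has zero gradient on the hyperbolic part of the phase space, and it grows to infinity across the Cantor family of caustics near the boundary.
So the cosine law fails on \emph{every} smooth table.
We also show that smoothness is responsible for the failure: on a generic $C^2$ table the cosine law does appear, along a sequence of values of $\epsilon$.

The mechanism is informally as follows.
The noise needs about $\epsilon^{-2}$ collisions to act, and on this scale the billiard map is infinitely fast.
The stationary density therefore becomes invariant, while keeping one square-integrable derivative.
Of the stationary Fokker--Planck equation there remains only what can be tested against invariant functions.
We prove that this remainder has exactly one solution.

Selection of an invariant measure by small noise is understood when the first integrals are known in advance, through the averaging theory of Freidlin and Wentzell \cite{FW} and its extensions \cite{DK,MP}; see also \cite{QSY}.
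Restricting a Dirichlet form to first integrals is the method of \cite{BvR,BR}.
The idea that the relevant first integrals are those of class $H^1$ comes from the study of large incompressible drifts \cite{BHN,CKRZ}.
For billiards, noise in the angle was studied numerically for the stadium in \cite{Lin}, while \cite{FH,DLG} use noise that preserves the invariant area, for which our question does not arise.
To our knowledge the limit of $\nu_\epsilon$ had not been determined for any non-integrable smooth convex table.

Two features of the model need new arguments.
The noise is discrete and acts in one direction only.
We recover the other direction by parametrizing chords by their two endpoints.
More seriously, near grazing collisions the noise has a singular drift relative to the cosine law, and even for the disk the limit has infinite $L^2$ norm relative to that law.
We use KAM theory to build exactly invariant cutoffs and an exactly invariant Lyapunov function, and these prevent mass from collecting at the boundary.

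The paper is organized as follows.
Section~\ref{sec:models} gives the model and the theorems, and Section~\ref{sec:det} collects facts about the deterministic billiard.
In Section~\ref{sec:markov} we state two estimates, Propositions~\ref{pr:interior} and~\ref{pr:tight}, and deduce convergence from them.
They are proved in Section~\ref{sec:proof}.
Section~\ref{sec:shape} describes the limit, and Section~\ref{sec:generic} treats generic $C^2$ tables.

\section{Models and results}
\label{sec:models}

A \emph{table} is a convex planar domain $D$ whose boundary $\Gamma$ is $C^2$, has positive curvature $\kappa$ and, after scaling, has length $1$.
It is \emph{smooth} if $\Gamma$ is $C^\infty$.
The phase space is $M=\T\times[0,\pi]$, where $\T=\R/\Z$.
A point $x=(s,\theta)$ records the arc-length position and the angle between the outgoing velocity and the tangent.
We write $\mathrm{d}x=\mathrm{d}s\dd\theta$ and denote partial derivatives by subscripts.
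The billiard map $T(s,\theta)=(s_1,\theta_1)$ preserves the probability
\[
\mathrm{d}\nu=\tfrac12\sin\theta\dd x,
\]
called the \emph{cosine law}.

Let $\xi$ be a symmetric random variable with a bounded density supported in $[-1,1]$.
For $0<\epsilon<\pi/2$, let $\theta^\epsilon$ be the point of $[\epsilon,\pi-\epsilon]$ nearest to $\theta$, and set
\[
Qf(s,\theta)=\E f(s,\theta^\epsilon+\epsilon\xi),\qquad P_\epsilon f=(Qf)\circ T .
\]
When $\xi$ is uniform on $[-1,1]$, this is the chain of \cite{MRSTV}, and $\nu_\epsilon$ is its unique stationary probability.
For other laws of $\xi$, we let $\nu_\epsilon$ be any stationary probability.
One exists because the chain is Feller.

\begin{definition*}
A \emph{first integral} is a function $f\in H^1_{\rm loc}(\inte M)$ with $f\circ T=f$ almost everywhere.
We denote by $\F$ the space of first integrals, and by $\F_0$ the subspace of those that are constant near each boundary circle of $M$.
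The two constants may differ.
\end{definition*}

\begin{theorem}
\label{th:limit}
Let $D$ be a smooth table.
There is exactly one probability density $\rho_0$ on $M$ such that $h_0=\rho_0/\sin\theta$ is a first integral and
\begin{equation}
\label{eq:limit}
\int_M \partial_\theta\rho_0\;\partial_\theta\phi\dd x=0\qquad\text{for all }\phi\in\F_0 .
\end{equation}
The measure $\nu_0=\rho_0\dd x$ satisfies $\|\nu_\epsilon-\nu_0\|_{\TV}\to0$ as $\epsilon\to0$.
\end{theorem}

The next theorem describes the limit.

\begin{theorem}
\label{th:shape}
Let $D$ be a smooth table.
\begin{enumerate}
\item[(a)] There is $c_0>0$ such that, for almost every $s$,
\[
\rho_0(s,\theta)\longrightarrow c_0\,\kappa(s)^{1/3}\qquad\text{as $\theta\to0$ or $\theta\to\pi$.}
\]
In particular $\nu_0\ne\nu$, and $\nu_0$ determines $D$ up to isometry.
\item[(b)] Almost everywhere $0<\rho_0\le C$, where $C$ depends only on $\min\kappa$ and $\max\kappa$.
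\item[(c)] $\nabla h_0=0$ at almost every point where $T$ has a non-zero Lyapunov exponent.
\item[(d)] If the periodic points of $T$ have measure zero, then $\rho_0$ is the unique minimizer of
\[
\mathcal I(\rho)=\int_M(\partial_\theta\log\rho)^2\dd\nu
\]
among the densities $\rho$ of $T$-invariant probabilities with $\log\rho\in H^1_{\rm loc}(\inte M)$.
\end{enumerate}
\end{theorem}

The hypothesis in (d) is the statement of Ivrii's conjecture for $D$.
It holds for analytic tables, as recalled in Section~\ref{sec:generic}, and we use it for no other statement.
Part (d) says that the noise selects the invariant measure whose angle is as nearly uniform as the dynamics allows.
Exact uniformity is rigid.

\begin{theorem}
\label{th:ellipse}
Let $D$ be a smooth table.
The law of $\theta$ under $\nu_0$ is uniform on $[0,\pi]$ if and only if $D$ is an ellipse.
In that case $\rho_0(s,\theta)=c_0\kappa(s)^{1/3}$.
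\end{theorem}

We give the set of tables the $C^2$ topology of their arc-length parametrizations.
It is a Baire space.

\begin{theorem}
\label{th:generic}
Every table is a $C^2$ limit of smooth tables whose measures $\nu_0$ converge to $\nu$ in total variation.
If $\xi$ is uniform, then on a dense $G_\delta$ set of tables
\[
\liminf_{\epsilon\to0}\|\nu_\epsilon-\nu\|_{\TV}=0 .
\]
\end{theorem}

We obtain no rate in Theorem~\ref{th:limit}.
We also do not decide whether the full limit exists on tables that are only $C^2$, or on the tables with points of zero curvature allowed in \cite{MRSTV}.

\section{Basic properties of the deterministic billiard}
\label{sec:det}

We call a constant \emph{uniform} if it depends only on positive upper and lower bounds for $\kappa$.
Let $\ell(x)$ be the length of the chord issuing from $x$, and let $\kappa_1=\kappa(s_1)$.
Then, see \cite{CM,MRSTV},
\[
DT=\frac1{\sin\theta_1}
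\begin{pmatrix}
\kappa\ell-\sin\theta&\ell\\
\kappa\kappa_1\ell-\kappa_1\sin\theta-\kappa\sin\theta_1&\kappa_1\ell-\sin\theta_1
\end{pmatrix}.
\]
Comparison with inner and outer tangent disks shows that $\ell/\sin\theta$ and $\ell/\sin\theta_1$ lie between $2/\max\kappa$ and $2/\min\kappa$.
Hence $DT$, $DT^{-1}$ and $1/\partial_\theta s_1$ are bounded by uniform constants.
The involution $\iota(s,\theta)=(s,\pi-\theta)$ satisfies $\iota T\iota=T^{-1}$.
On a smooth table, $T$ is a smooth diffeomorphism of the closed annulus $M$ which fixes its boundary pointwise.

\begin{lemma}
\label{lm:jacobi}
Let $f\in\F$ and $\eta=f_\theta$.
For every invariant set $\Omega$,
\begin{equation}
\label{eq:grad}
\int_\Omega|\nabla f|^2\dd\nu\le C\int_\Omega\eta^2\dd\nu
\end{equation}
with $C$ uniform. Moreover,
\begin{equation}
\label{eq:jacobi}
\frac{\eta\circ T^{-1}+\eta}{\ell\circ T^{-1}}+\frac{\eta+\eta\circ T}{\ell}=\frac{2\kappa}{\sin\theta}\,\eta .
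\end{equation}
\end{lemma}

\begin{proof}
Differentiating $f=f\circ T$ in $\theta$, and doing the same for the first integral $f\circ\iota$, gives
\[
\frac{\eta\circ T^{-1}+\eta}{\ell\circ T^{-1}}=\frac{\kappa\eta+f_s}{\sin\theta},
\qquad
\frac{\eta+\eta\circ T}{\ell}=\frac{\kappa\eta-f_s}{\sin\theta}.
\]
The sum of these identities is \eqref{eq:jacobi}.
The second one gives $|f_s|\le C(|\eta|+|\eta\circ T|)$, and \eqref{eq:grad} follows.
\end{proof}

We use the following form of Lazutkin's theorem \cite{Laz}.
It is due to Kovachev and Popov \cite{KP} and rests on P\"oschel's KAM theorem \cite{Pos}; the planar statement is reproduced in \cite[Theorem~2]{KS}.
\emph{On a smooth table there are symplectic action-angle coordinates near $\{\theta=0\}$, smooth up to the boundary in the variables $(s,\cos\theta)$, with action $I$ vanishing on the boundary, and there is a closed set $E$ of actions with $|[0,b]\setminus E|=O(b^N)$ for every $N$, such that for $e\in E\setminus\{0\}$ the curve $\{I=e\}$ is invariant and $T$ acts on it as an irrational rotation of the angle.}

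\begin{lemma}
\label{lm:kam}
Let $D$ be smooth.
There are a smooth function $y=y\circ\iota$ on $M$, positive in $\inte M$, a number $a_0>0$ and a closed set $\C\subset[0,a_0]$ containing $a_0$, with the following properties.
\begin{enumerate}
\item[(i)] The set $\{y\le a_0\}$ consists of two collars of $\partial M$ on which $y_\theta\ne0$. On the lower one, $y=\kappa(s)^{-1/3}\theta+O(\theta^3)$.
\item[(ii)] For $c\in\C\setminus\{0\}$, each of the two curves $\{y=c\}$ is invariant, and $T$ is smoothly conjugate on it to an irrational rotation.
\item[(iii)] $|[0,a]\setminus\C|\le\min(Ca^{12},a/8)$ for $a\le a_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\sqrt I$ is smooth in $(s,\theta)$ and equals $\alpha(s)\theta+O(\theta^3)$ with $\alpha>0$.
With $\varrho=1/\kappa$, Lazutkin's expansion reads $s_1=s+2\varrho\theta+O(\theta^2)$ and $\theta_1=\theta-\frac23\varrho'\theta^2+O(\theta^3)$.
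Since invariant level curves accumulate on the boundary, $2\varrho\alpha'=\frac23\varrho'\alpha$.
So $\alpha$ is a constant multiple of $\kappa^{-1/3}$.
Take $y$ to be the appropriate multiple of $\sqrt I$ on the lower collar, reflect it by $\iota$, extend it to $M$, and choose $a_0$ small.
\end{proof}

We call the curves in (ii) \emph{KAM curves}, and we call the components of $(0,a_0)\setminus\C$ \emph{gaps}.
Put $\Omega_a=\{y\ge a\}$.
An annulus between two KAM curves is invariant.
Hence a Lipschitz function of $y$ that is constant on each gap and on $[a_0,\infty)$ is a first integral.

An \emph{invariant graph} is the graph of a Lipschitz function $\gamma:\T\to(0,\pi)$ which is mapped to itself by $T$.
Let $\gamma\le\gamma'$ be invariant graphs and let $R$ be the region between them.
If $f\in\F$ has constant traces $c$ and $c'$ on them, then
\[
f^R:=c+(f-c)\I_{\theta>\gamma(s)}-(f-c')\I_{\theta>\gamma'(s)}
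\]
belongs to $\F_0$, and $\nabla f^R=\I_R\nabla f$.
By ergodicity of irrational rotations, every first integral has constant trace on every KAM curve.
So $f^R$ is defined for all $f\in\F$ when $R$ is bounded by KAM curves.

We also need Birkhoff's theorem, see \cite[Chapter~I]{Her}.
\emph{Let $U\subset M$ be an invariant open set which is homeomorphic to $\T\times[0,1)$, contains $\{\theta=0\}$, is the interior of its closure, and stays away from $\{\theta=\pi\}$. Then its frontier is an invariant graph.}
The Lipschitz constant of an invariant graph is bounded in terms of $DT^{\pm1}$ and $1/\partial_\theta s_1$, so it is uniform.

\begin{lemma}
\label{lm:flux}
An invariant graph $\gamma\le\pi/2$ satisfies $\max\gamma\le C\min\gamma$, with $C$ uniform.
\end{lemma}

\begin{proof}
Lift to $\R\times[0,\pi]$ so that $s_1=s$ when $\theta=0$.
Then $c\theta\le s_1-s\le C\theta$.
Let $\mathcal L(\sigma)$ be the $\nu$-measure of the set of points below $\gamma$ with $s<\sigma\le s_1$.
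For $\sigma<\sigma'$, the difference $\mathcal L(\sigma')-\mathcal L(\sigma)$ is the measure of the points below $\gamma$ with $s\in[\sigma,\sigma')$, minus that of the points below $\gamma$ with $s_1\in[\sigma,\sigma')$.
By invariance it is zero.
It therefore suffices to show that $\mathcal L(\sigma)$ is comparable to $\gamma(\sigma)^3$.

Since $\gamma$ is Lipschitz, the set defining $\mathcal L(\sigma)$ contains the rectangle $[\sigma-c\gamma(\sigma),\sigma)\times[\gamma(\sigma)/4,\gamma(\sigma)/2]$ for a small uniform $c$.
For the upper bound, let $\sigma_-$ be the position of $T^{-1}(\sigma,\gamma(\sigma))$, so that $\sigma-\sigma_-\le C\gamma(\sigma)$.
The function $s_1$ increases with $\theta$, and it increases along $\gamma$.
So all points of the set have $s\in[\sigma_-,\sigma)$, and hence $\theta\le C\gamma(\sigma)$.
\end{proof}

\section{The Markov chain and its stationary densities}
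\label{sec:markov}

In Sections~\ref{sec:markov}--\ref{sec:shape} the table is smooth, $\epsilon$ is small, and $\|\cdot\|$ is the norm of $L^2(\mathrm{d}x)$.
Constants may depend on $D$ and on the law of $\xi$, but not on $\epsilon$ or $a$.

Let $g$ be the density of $\epsilon\xi$.
If $Tx=(s',\theta')$, then $P_\epsilon^2(x,\cdot)$ has at $(s'',\theta'')$ the density
\begin{equation}
\label{eq:two}
\frac{g\big(\vartheta-(\theta')^\epsilon\big)\;g\big(\theta''-\theta_1(s',\vartheta)^\epsilon\big)}{\partial_\theta s_1(s',\vartheta)},
\end{equation}
where $\vartheta$ is the angle at $s'$ of the chord from $s'$ to $s''$.
Thus $\nu_\epsilon$ has a density $\rho=\rho_\epsilon$, the image of $\nu_\epsilon$ under $T$ has a density $r=r_\epsilon$, and both are at most $C\epsilon^{-2}$.
They describe the particle just after and just before the kick.

We extend $\rho$ and $r$ by zero to $\T\times\R$, and denote by $A$ the convolution with $g$ in the variable $\theta$.
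Invariance of $\nu$ and stationarity give
\begin{equation}
\label{eq:stat}
\frac{r}{\sin\theta}\circ T=\frac{\rho}{\sin\theta},
\qquad\quad
\rho=Ar\quad\text{on }\{2\epsilon<\theta<\pi-2\epsilon\}.
\end{equation}
If $\phi$ is integrable and invariant, then $\int rQ\phi=\int\rho\phi=\int r\phi$. So
\begin{equation}
\label{eq:inv}
\int r\,(Q\phi-\phi)\dd x=0 .
\end{equation}

Let $\sigma_\epsilon=\frac12\epsilon^2\E\xi^2$.
Let $B$ be the convolution in $\theta$ with $\tau\mapsto\sigma_\epsilon^{-1}\E(\epsilon\xi-|\tau|)_+$, which is an even probability density supported in $[-\epsilon,\epsilon]$.
Differentiating this density twice gives
\begin{equation}
\label{eq:AB}
A-1=\sigma_\epsilon\,\partial_\theta^2B .
\end{equation}
Fix $K=17\max|y_\theta|$.
If $a\ge K\epsilon$, a change of at most $2\epsilon$ in $\theta$ changes $y$ by less than $a/8$.
For any $\phi\in H^1(M)$ that is constant on each component of $M\setminus\Omega_{K\epsilon}$, it follows from \eqref{eq:AB} that
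\begin{equation}
\label{eq:parts}
\int r\,(Q\phi-\phi)\dd x=-\sigma_\epsilon\int\partial_\theta(Br)\,\phi_\theta\dd x .
\end{equation}

The convergence rests on the following two estimates, which are proved in the next section.

\begin{proposition}
\label{pr:interior}
For $K\epsilon\le a\le a_0$,
\[
\|\partial_\theta Br\|_{L^2(\Omega_a)}\le Ca^{-5}.
\]
Every sequence $\epsilon\to0$ has a subsequence along which $\rho_\epsilon$ and $r_\epsilon$ converge in $L^2_{\rm loc}(\inte M)$ to a common limit, and this limit belongs to $H^1_{\rm loc}(\inte M)$.
\end{proposition}

\begin{proposition}
\label{pr:tight}
For $K\epsilon\le a\le a_0/2$ we have $\int_{\{y<a/2\}}r\dd x\le Ca$.
\end{proposition}

Uniqueness will follow from a logarithmic estimate of Moser's type.

\begin{lemma}
\label{lm:sign}
Suppose that $w\in\F$ and that $w\sin\theta$ satisfies \eqref{eq:limit}.
Then either $w\le0$ almost everywhere, or $w>0$ almost everywhere and $\log w\in\F$.
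\end{lemma}

\begin{proof}
Let $R=\Omega_c$ with $c\in\C\setminus\{0\}$.
For $\delta>0$ let $f=\log(w_++\delta)$, and take $\phi=(e^{-f})^R$ in \eqref{eq:limit}.
This gives
\[
\int_R f_\theta^2\sin\theta\dd x=-\int_R\frac{w_+}{w_++\delta}\,f_\theta\cos\theta\dd x .
\]
By the Cauchy--Schwarz inequality, the left side is at most $\int_R\mathrm{d}x/\sin\theta$.
By \eqref{eq:grad}, $\nabla f$ is then bounded in $L^2(R)$ as $\delta\to0$.
If $w>0$ on a subset of $R$ of positive measure, Poincar\'e's inequality shows that $f$ is bounded in $H^1(R)$.
In that case $w>0$ almost everywhere in $R$, and $\log w\in H^1(R)$.
Now let $c\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Suppose that $h\sin\theta$ and $h'\sin\theta$ are two solutions.
The function $h-h'$ has zero $\nu$-integral, so it is not almost everywhere positive.
Lemma~\ref{lm:sign} gives $h\le h'$, and exchanging the roles gives $h=h'$.

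Let $\rho_0$ be a subsequential limit as in Proposition~\ref{pr:interior}.
By \eqref{eq:stat}, $\rho_0/\sin\theta$ is a first integral.
By Proposition~\ref{pr:tight}, $\rho_0$ has integral $1$, so $\rho_\epsilon\to\rho_0$ in $L^1(M)$ along the subsequence.
Locally in $\inte M$, the functions $Br_\epsilon$ converge to $\rho_0$ in $L^2$ and have $\theta$-derivatives bounded in $L^2$.
These derivatives therefore converge weakly to $\partial_\theta\rho_0$.
For $\phi\in\F_0$ and small $\epsilon$, \eqref{eq:inv} and \eqref{eq:parts} give $\int\partial_\theta(Br_\epsilon)\phi_\theta=0$, and \eqref{eq:limit} follows in the limit.
By uniqueness, the whole family converges.
\end{proof}

\section{Proof of the estimates}
\label{sec:proof}

For $F\in L^2(\T\times\R)$, let $\widehat F(s,\zeta)$ be its Fourier transform in $\theta$, and put
\[
[F]^2=\iint\min(\zeta^2,\epsilon^{-2})\,|\widehat F(s,\zeta)|^2\dd\zeta\dd s .
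\]
Since $\xi$ has a density, $m(\zeta)=\E\cos(\zeta\xi)$ is such that both $1-m$ and $1-m^2$ are comparable to $\min(\zeta^2,1)$.
The multiplier of $A$ is $m(\epsilon\zeta)$.
That of $B$ is $(1-m(\epsilon\zeta))/(\sigma_\epsilon\zeta^2)$, and it differs from $1$ by at most $\min(\epsilon|\zeta|,2)$.
Hence
\begin{equation}
\label{eq:mult}
\begin{gathered}
\epsilon^2[F]^2\le C\big(\|F\|^2-\|AF\|^2\big),\qquad
\|F-AF\|+\|F-BF\|\le C\epsilon[F],\\
\|\partial_\theta BF\|\le C[F]\le C\epsilon^{-1}\|F\| .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr:interior}]
For $0<a\le a_0$ let $N(a)=1+\|r\|_{L^2(\Omega_a)}$.
Since $r\le C\epsilon^{-2}$ and $\int r=1$, we have $N(a)\le C/\epsilon$.
Fix $a\in[K\epsilon,a_0]$ and put $\Lambda=a^{-3/2}N(a/8)$.

\emph{Step 1. A Caccioppoli inequality in the angle.}
Define
\[
\chi=\frac{|\C\cap[a/4,a/2]\cap[0,y]|}{|\C\cap[a/4,a/2]|},\qquad
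\psi=\frac{\chi}{\sqrt{\sin\theta}},\qquad F=\psi r,\qquad G=\psi\rho .
\]
The function $\chi$ is invariant, equals $1$ on $\Omega_{a/2}$ and vanishes outside $\Omega_{a/4}$.
We have $\psi\le Ca^{-1/2}$ and $|\psi_\theta|\le Ca^{-3/2}$, and in particular $\|F\|\le Ca\Lambda$.
By \eqref{eq:stat},
\begin{equation}
\label{eq:FG}
G=J\cdot(F\circ T),\qquad \|G\|=\|F\|,\qquad G=\psi\,Ar,
\end{equation}
where $J=(\sin\theta/\sin\theta_1)^{1/2}$ is smooth and positive on $M$.
The equality of norms uses the exact invariance of $\chi$.

Let $S=G-AF$.
Writing $\theta'=\theta+\epsilon\xi$ and omitting $s$, we have
\[
S(\theta)=\E\big[(\psi(\theta)-\psi(\theta'))\,r(\theta')\big],
\]
so $\|S\|\le C\epsilon\Lambda$.
By the symmetry of $\xi$,
\[
\langle F,S\rangle=\tfrac12\,\E\int(\psi(\theta)-\psi(\theta'))^2\,r(\theta)\,r(\theta')\dd x\le C\epsilon^2\Lambda^2 .
\]
Together with \eqref{eq:mult} and \eqref{eq:FG}, this gives
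\begin{align*}
c\epsilon^2[F]^2\le\|G\|^2-\|AF\|^2
&=2\langle AF-F,S\rangle+2\langle F,S\rangle+\|S\|^2\\
&\le C\epsilon^2\big([F]\Lambda+\Lambda^2\big).
\end{align*}
Hence $[F]\le C\Lambda$.
The function $F_1=BF$ is supported in $\Omega_{a/8}$, and it satisfies
\begin{equation}
\label{eq:F1}
\|F_1\|\le Ca\Lambda,\qquad\|\partial_\theta F_1\|\le C\Lambda,\qquad\|F-F_1\|+\|G-F_1\|\le C\epsilon\Lambda .
\end{equation}

\emph{Step 2. The second direction.}
Parametrize a chord by its endpoints $(s_0,s_1)$, where $s_0=s$.
This identifies $\inte M$ with the complement of the diagonal in $\T^2$, by a diffeomorphism whose derivative and inverse derivative are bounded.
Varying $s_1$ with $s_0$ fixed changes only the angle of $x$.
Varying $s_0$ with $s_1$ fixed changes only the angle of $Tx$.

Put $G_1=F_1$ and $G_0=J\cdot(F_1\circ T)$.
Both vanish near the diagonal.
By \eqref{eq:FG} and \eqref{eq:F1},
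\[
\|\partial_{s_j}G_j\|\le C\Lambda,\qquad\|G-G_j\|\le C\epsilon\Lambda\qquad(j=0,1).
\]
The Fourier coefficients $\widetilde G(n)$ of $G$ on $\T^2$ therefore satisfy
\begin{equation}
\label{eq:fourier}
\sum_{n\in\Z^2}\min(|n|^2,\epsilon^{-2})\,|\widetilde G(n)|^2\le C\Lambda^2 .
\end{equation}

\emph{Step 3. Closing the estimate.}
We use Nash's argument.
Since $\rho$ is a probability density, $|\widetilde G(n)|\le Ca^{-1/2}$.
Splitting the Fourier series at $|n|=L$, where $1\le L\le1/\epsilon$, gives
\[
\|G\|\le C\big(La^{-1/2}+\Lambda/L\big).
\]
The choice $L=N(a/8)^{1/2}\le C\epsilon^{-1/2}$ is allowed.
Since $N(a)\le1+\|F\|=1+\|G\|$, it yields
\[
N(a)\le Ca^{-3/2}N(a/8)^{1/2}.
\]
Let $Y=\sup_{0<a\le a_0}a^3N(a)$, which is finite.
We have just shown that $a^3N(a)\le CY^{1/2}$ for $a\ge K\epsilon$.
For $a<K\epsilon$ we have $a^3N(a)\le C\epsilon^2$.
Hence $Y\le C$, and $\Lambda\le Ca^{-5}$.

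On $\Omega_{a/2}$ we have $r=r_1+r_2$, where $r_1=F_1\sqrt{\sin\theta}$ and $r_2=(F-F_1)\sqrt{\sin\theta}$.
By \eqref{eq:F1} and \eqref{eq:mult},
\[
\|\partial_\theta Br\|_{L^2(\Omega_a)}\le\|\partial_\theta r_1\|+C\epsilon^{-1}\|r_2\|\le C\Lambda\le Ca^{-5}.
\]
Finally, fix $a$ and let $\epsilon\to0$.
By \eqref{eq:fourier}, a subsequence of the functions $G$ converges in $L^2(\T^2)$ to an element of $H^1(\T^2)$.
By \eqref{eq:F1}, $\|F-G\|\to0$.
A diagonal argument in $a$ completes the proof.
\end{proof}

The polynomial loss in Proposition~\ref{pr:interior} is harmless, because the gaps are smaller still.

\begin{proof}[Proof of Proposition~\ref{pr:tight}]
Let $\varphi(t)=\min\{t/a,\,1,\,(2-2t/a_0)_+\}$, and define
\[
V=\int_0^y\varphi(t)\dd t,\qquad\widetilde V=\int_0^y\varphi(t)\I_\C(t)\dd t .
\]
Then $V$ is $C^{1,1}$, and
\[
V_{\theta\theta}=\varphi'(y)y_\theta^2+\varphi(y)y_{\theta\theta}\ge ca^{-1}\I_{y<a}-C .
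\]
For $\epsilon\le\theta\le\pi-\epsilon$, formula \eqref{eq:AB} gives
\begin{equation}
\label{eq:drift}
QV-V\ge\sigma_\epsilon\big(ca^{-1}\I_{y<a/2}-C\big).
\end{equation}
For $\theta<\epsilon$ we have $QV(s,\theta)=QV(s,\epsilon)$, $V(s,\theta)\le V(s,\epsilon)$ and $y(s,\epsilon)<a/2$.
The same applies near $\theta=\pi$.
So \eqref{eq:drift} holds on all of $M$.

The function $\widetilde V$ is invariant.
By \eqref{eq:inv},
\[
\int r\,(QV-V)\dd x=\int r\,(Q-1)(V-\widetilde V)\dd x .
\]
Write $V-\widetilde V=Z_*+\sum_bZ_b$, where $b$ runs over the numbers $2^jK\epsilon<a_0$ with $j\ge0$, and
\[
Z_*=\int_0^y\varphi\,\I_{[0,K\epsilon]\setminus\C}\dd t,\qquad Z_b=\int_0^y\varphi\,\I_{[b,2b]\setminus\C}\dd t .
\]
By Lemma~\ref{lm:kam}(iii), $|Z_*|\le C\sigma_\epsilon$ and $\|\partial_\theta Z_b\|\le Cb^6$.
Since $\partial_\theta Z_b$ is supported in $\Omega_b$, \eqref{eq:parts} and Proposition~\ref{pr:interior} give
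\[
\Big|\int r\,(Q-1)Z_b\dd x\Big|\le C\sigma_\epsilon\,b^{-5}\,b^6 .
\]
Summing over $b$, we obtain $\int r(QV-V)\dd x\le C\sigma_\epsilon$.
Comparison with \eqref{eq:drift} proves the proposition.
\end{proof}

\section{The shape of the limit}
\label{sec:shape}

Put $u=\log h_0$ and $v=\log\rho_0=u+\log\sin\theta$.
By Lemma~\ref{lm:sign}, $h_0>0$ and $u\in\F$.
By uniqueness, $u\circ\iota=u$.

\begin{lemma}
\label{lm:energy}
If $R$ is the region between two invariant graphs on which $u$ has constant traces, then
\begin{equation}
\label{eq:logR}
\int_Ru_\theta^2\sin\theta\dd x\le\int_R\frac{\mathrm{d}x}{\sin\theta}.
\end{equation}
For every bounded interval $I\subset\R$,
\begin{equation}
\label{eq:levels}
\int_{\{u\in I\}}u_\theta^2\sin\theta\dd x\le2|I| .
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be $u$ truncated to $I$.
Taking $\phi=(e^{-f})^R$ in \eqref{eq:limit} gives
\[
\int_Rf_\theta^2\sin\theta\dd x=-\int_Rf_\theta\cos\theta\dd x .
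\]
The Cauchy--Schwarz inequality, followed by $I\uparrow\R$, yields \eqref{eq:logR}.
Next put $\tilde f=f^R-\inf I$, which takes values in $[0,|I|]$.
Integrating by parts, the right side above equals
\[
\int_\T\big(\tilde f(s,0)+\tilde f(s,\pi)\big)\dd s-\int_M\tilde f\sin\theta\dd x\le2|I| .
\]
Taking $R=\Omega_c$ and letting $c\to0$ in $\C$ gives \eqref{eq:levels}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}(a)]
Use coordinates $(s,y)$ in the lower collar, and let $\bar u(t)$ be the average of $u$ in $s$ over the curve $\{y=t\}$.
Then $\bar u\in H^1_{\rm loc}$.
The function $u-\bar u(y)$ vanishes on $\{y\in\C\}$, so its gradient vanishes almost everywhere on that set.

Let $\varphi$ be bounded with compact support in $(0,a_0)$.
In \eqref{eq:limit}, take $\phi=\int_0^y\varphi\I_\C\dd t$ on the lower collar, extended by a constant.
Since $\varphi$ is arbitrary, for almost every $t\in\C$ we get
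\[
\bar u'(t)\int_{\{y=t\}}y_\theta\sin\theta\dd s+\int_{\{y=t\}}\cos\theta\dd s=0 .
\]
By Lemma~\ref{lm:kam}(i), $y_\theta\sin\theta=y+O(y^3)$.
So $\bar u'(t)=-1/t+O(t)$ on $\C$.
Hence $v_\theta=\bar u'(y)y_\theta+\cot\theta=O(\theta)$ almost everywhere on $\{y\in\C\}$.

Now let $R$ be the annulus corresponding to a gap $(c,c')$, and note that $c'\le2c$.
By \eqref{eq:logR},
\[
\int_R\frac{v_\theta^2}{\sin^2\theta}\dd x\le Cc^{-3}\int_R\frac{\mathrm{d}x}{\sin\theta}\le Cc^{-4}(c'-c).
\]
By Lemma~\ref{lm:kam}(iii), these bounds are summable over the gaps.
Using the symmetry $\iota$ for the upper collar, we conclude that
\begin{equation}
\label{eq:L2}
v_\theta/\sin\theta\in L^2(M,\mathrm{d}x).
\end{equation}

In particular $v(s,\cdot)$ is absolutely continuous on $[0,\pi]$ for almost every $s$.
Almost everywhere on $\{y\in\C\}$ we have $\bar u(y)+\log y=v+\log(y/\sin\theta)$.
As $y\to0$, the right side tends to $v(s,0)-\frac13\log\kappa(s)$, while the left side does not depend on $s$.
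Thus $\rho_0(s,0)=c_0\kappa(s)^{1/3}$ with $0<c_0<\infty$, and the limit at $\pi$ is the same by symmetry.
Since $\int\kappa\dd s=2\pi$, these boundary values determine $\kappa$.
\end{proof}

This proof also shows that $u\to\infty$ along a sequence of KAM curves approaching each boundary circle.
For the upper bound on $\rho_0$ we need a maximum principle.

\begin{lemma}
\label{lm:max}
Let $X$ be a Lipschitz domain whose closure lies in $\inte M$.
If the trace of $u$ on $\partial X$ is at most $t$, then $u\le t$ almost everywhere in $X$.
\end{lemma}

\begin{proof}
Choose $c\in\C\setminus\{0\}$ with $X\subset\Omega_c$.
The function $\phi_0=(h_0-e^t)_+\I_X$ belongs to $H^1(M)$.
Each function $\phi_n=\max_{|j|\le n}\phi_0\circ T^j$ vanishes outside $\Omega_c$ and equals $h_0-e^t$ wherever it is positive.
Thus $|\nabla\phi_n|\le|\nabla h_0|\I_{\Omega_c}$, and the increasing limit $\phi$ belongs to $\F_0$.
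We have $h_0=\phi+e^t$ wherever $\phi>0$.
So \eqref{eq:limit} and an integration by parts give
\[
0=\int\big(\phi_\theta^2\sin\theta+(\phi+e^t)\phi_\theta\cos\theta\big)\dd x
=\int\big(\phi_\theta^2+\tfrac12\phi^2+e^t\phi\big)\sin\theta\dd x .
\]
Hence $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}(b)]
All constants in this proof are uniform.

\emph{Step 1. A band on which $u$ is bounded.}
Let $Z=\{\pi/4\le\theta\le3\pi/4\}$, so that $\nu(Z)>0.7$.
Since $\int h_0\dd\nu=\frac12$, we have $\nu(u>0)\le\frac12$.
So for $L\ge1$ the function $f=\min(u_+,L)$ vanishes on a subset of $Z$ of $\nu$-measure at least $0.2$.
By \eqref{eq:levels}, \eqref{eq:grad} and Poincar\'e's inequality, $\|f\|_{H^1(Z)}^2\le CL$.
Therefore
\[
\int_{\pi/4}^{3\pi/4}\sup_sf(s,\theta)^2\dd\theta\le CL .
\]
For a large uniform value $L=t_0$, it follows that $u<t_0$ on two horizontal circles $\theta=\theta'$ and $\theta=\theta''$, with $\theta'<\pi/2<\theta''$.
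By Lemma~\ref{lm:max}, $u\le t_0$ in the band between them.

\emph{Step 2. For $t\ge t_0$, the level $t$ is attained on invariant graphs.}
Let $O_t$ be the largest open subset of $\inte M$ on which $u\le t$ almost everywhere.
Let $W_t$ be its component containing the band.
The set $O_t$ is invariant, and the band meets its image because $T$ preserves $\nu$.
So $W_t$ is invariant.
It cannot meet a KAM curve on which $u>t$, and hence its closure lies in $\inte M$.

Apply Birkhoff's theorem to the component of $M\setminus\overline{W_t}$ containing $\{\theta=0\}$.
Its frontier is an invariant graph $\gamma_t\subset\partial W_t$, and $\gamma_t\le\gamma_{t_0}\le\pi/2$.
We claim that the trace of $u$ on $\gamma_t$ is $t$.

With respect to length, almost every $x\in\gamma_t$ is a Lebesgue point of $u$ whose Lebesgue value $u^*$ is the trace at $x$, see \cite{EG}.
For small $\delta$, Fubini's theorem gives a circle centred at $x$, of radius between $\delta$ and $2\delta$, with two properties.
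The oscillation of $u$ on it is at most $C\|\nabla u\|_{L^2(B(x,2\delta))}$.
The mean of $|u-u^*|$ on it is at most $C$ times the mean over $B(x,2\delta)$.
So $u\to u^*$ uniformly on these circles as $\delta\to0$.

Each small circle meets the connected open set $W_t$, and therefore $u^*\le t$.
If $u^*<t$, Lemma~\ref{lm:max} would put a disk around $x$ in $O_t$, and hence in $W_t$.
This contradicts $x\in\partial W_t$, and the claim is proved.
By symmetry the trace is also $t$ on the invariant graph $\pi-\gamma_t$.
By Lemma~\ref{lm:max}, $u\le t$ between the two graphs.

\emph{Step 3. The height of the graphs.}
Let $R$ be the region between $\gamma_t$ and $\gamma_{t_0}$.
By the Cauchy--Schwarz inequality and \eqref{eq:logR},
\[
t-t_0=-\int_Ru_\theta\dd x\le\int_R\frac{\mathrm{d}x}{\sin\theta}\le\log\frac2{\min\gamma_t}.
\]
Lemma~\ref{lm:flux} now gives $\max\gamma_t\le Ce^{-t}$.
So for every $t\ge t_0$ we have $u\le t$ almost everywhere on $\{Ce^{-t}<\theta<\pi-Ce^{-t}\}$.
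This implies $h_0\le C/\sin\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}(c) and (d)]
Almost everywhere, $Dh_0(x)=Dh_0(T^nx)\,D_xT^n$ for all $n\in\Z$.
By Poincar\'e recurrence, $|Dh_0(T^nx)|$ is bounded along some sequence $n\to+\infty$ and along some sequence $n\to-\infty$.
If the Lyapunov exponents at $x$ are non-zero, $Dh_0(x)$ must then vanish on both the stable and the unstable direction.
This proves (c).

For (d), we first show that $\mathrm{d}f\wedge\mathrm{d}f'=0$ almost everywhere for all $f,f'\in\F$.
The map $\Phi=(f,f')$ agrees with a $C^1$ map outside a set of arbitrarily small measure \cite{EG}.
If its Jacobian is non-zero on a set of positive measure, then $\Phi$ is injective on some set $X$ of positive measure.
Almost every $x\in X$ has an iterate $T^nx\in X$ with $n\ge1$, and $\Phi(T^nx)=\Phi(x)$.
So almost every point of $X$ is periodic, contrary to the hypothesis.

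Let $\phi\in\F_0$ and $\beta_n=\min(1/h_0,n)\in\F$.
By what we just proved, the square-integrable form $\beta_n\dd\phi$ is closed.
It vanishes near $\partial M$, so it equals $\mathrm{d}\phi_n$ for some $\phi_n\in H^1(M)$ that is constant near each boundary circle.
The function $\phi_n\circ T-\phi_n$ has zero differential and vanishes near $\partial M$.
Hence $\phi_n\in\F_0$.
Using $\phi_n$ in \eqref{eq:limit} gives $\int\min(1,nh_0)\,v_\theta\phi_\theta\dd\nu=0$.
Letting $n\to\infty$, we get
\begin{equation}
\label{eq:orth}
\int v_\theta\,\phi_\theta\dd\nu=0\qquad\text{for all }\phi\in\F_0 .
\end{equation}

By \eqref{eq:L2}, $\mathcal I(\rho_0)<\infty$.
Let $\rho'$ be a competitor with $\mathcal I(\rho')<\infty$.
Then $f=\log(\rho'/\rho_0)$ is a first integral with $f_\theta\in L^2(\nu)$.
Apply \eqref{eq:orth} to $f^{\Omega_c}$ and let $c\to0$ in $\C$.
We obtain $\mathcal I(\rho')=\mathcal I(\rho_0)+\int f_\theta^2\dd\nu$.
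By \eqref{eq:grad}, the last term vanishes only if $f$ is constant, that is, only if $\rho'=\rho_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ellipse}]
Let $\bar\rho(\theta)=\int_\T\rho_0(s,\theta)\dd s$ be the density of the angle.
Taking $\phi=u^{\Omega_c}$ in \eqref{eq:limit} gives $\int_{\Omega_c}\rho_0v_\theta(v_\theta-\cot\theta)\dd x=0$.
By \eqref{eq:L2} and the boundedness of $\rho_0$, we may let $c\to0$. This gives
\[
\int_M\rho_0\,v_\theta^2\dd x=\int_0^\pi\bar\rho\,'(\theta)\cot\theta\dd\theta .
\]
If $\bar\rho$ is constant, then $v_\theta=0$.
By Theorem~\ref{th:shape}(a) we then have $\rho_0=c_0\kappa^{1/3}$, so $\kappa^{-1/3}\sin\theta$ is invariant.
Let $\mathbf n$ be the inner unit normal and put $\mathbf N=\kappa^{-1/3}\mathbf n$.
The invariance says that
\[
\langle\mathbf N(p)+\mathbf N(q),\,q-p\rangle=0\qquad\text{for all }p,q\in\Gamma .
\]
By a theorem of Arnold and Tabachnikov \cite[Theorem~1]{AT}, a smooth convex curve that has a non-vanishing normal field with this property is a conic.

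Conversely, on an ellipse $\{\langle Hp,p\rangle=1\}$ the Joachimsthal integral $|Hp|\sin\theta$ is invariant.
The density proportional to $1/|Hp|$ does not depend on $\theta$, so it satisfies \eqref{eq:limit}.
By uniqueness it is $\rho_0$.
\end{proof}

\section{The cosine law on generic \texorpdfstring{$C^2$}{C2} tables}
\label{sec:generic}

We now add small, rapid oscillations to the curvature.
A typical orbit sees them as independent random variables, and this leaves no room for first integrals of bounded energy.

Analytic tables are dense among all tables.
On an analytic table, and for $j\ge1$, the lifted displacement $s(T^jx)-s(x)$ is analytic on $\inte M$.
It is not constant, since it equals $0$ on one boundary circle and $j$ on the other.
So almost every orbit has pairwise distinct collision points.
In particular the periodic points have measure zero.

Fix an analytic table $D$ and $0<\delta<\frac14\min\kappa$.
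Let $\lambda$ be the law of $\delta\cos\omega$, where $\omega$ is uniform on $[0,2\pi]$.

\begin{lemma}
\label{lm:osc}
There is a sequence of smooth tables $D_k$, with billiard maps $T_k$ and curvatures $\kappa+b_k$, with the following properties.
The tables converge to $D$ in $C^1$, and $|b_k|\le2\delta$.
For every $n$, the law under $\nu$ of
\[
\big(x,\ b_k(s(x)),\ b_k(s(T_kx)),\ \dots,\ b_k(s(T_k^nx))\big)
\]
converges weakly to $\nu\otimes\lambda^{\otimes(n+1)}$.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into $\lfloor\sqrt k\rfloor$ equal intervals, and attach to them independent uniform phases $\omega_i$.
Let $\beta:[0,1]\to[0,1]$ be smooth, zero near the endpoints of the intervals, equal to $1$ at distance at least $k^{-2/3}$ from them, and such that $\beta'=O(k^{2/3})$ and $\beta''=O(k^{4/3})$.
On the $i$-th interval set
\[
\Gamma_\omega(t)=\Gamma(t)+\delta k^{-2}\beta(t)\cos(kt+\omega_i)\,\mathbf n(t).
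\]
Uniformly in the phases, $\Gamma_\omega=\Gamma+O(k^{-2})$, $\Gamma_\omega'=\Gamma'+O(k^{-1})$ and $|\Gamma_\omega'|=1+O(k^{-2})$.
The curvature is
\[
\kappa(t)-\delta\beta(t)\cos(kt+\omega_i)+o(1).
\]
After scaling to length $1$, arc length is a function of $t$ that is $O(k^{-2})$-close to the identity in $C^1$.
So we may work with the coordinates $(t,\theta)$ on the unscaled table.

Let $x$ range over a compact subset of $\inte M$ on which the unperturbed collision points $t_0,\dots,t_n$ are distinct.
Discard the points $x$ for which some $t_j$ lies within $2k^{-2/3}$ of an endpoint.
They form a set of measure $O(k^{-1/6})$.
For the remaining $x$, the perturbed collision points are $t_j^\omega=t_j+O(1/k)$.
For large $k$ they lie in distinct intervals $i_0,\dots,i_n$ that do not depend on the phases, and $\beta(t_j^\omega)=1$.

For $j\ge1$, the line arriving at $t_j^\omega$ depends only on $x$ and $\omega_{i_0},\dots,\omega_{i_{j-1}}$.
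It meets $\Gamma$ at a parameter $\tilde t_j=t_j^\omega+O(k^{-2})$.
Put $\tilde t_0=t_0$.
The variables $k\tilde t_j+\omega_{i_j}$ are then independent and uniform modulo $2\pi$.
They differ by $O(1/k)$ from the phases $kt_j^\omega+\omega_{i_j}$ seen by the orbit.

The same argument applies to two orbits at once, since for almost every pair of initial points all the collision points are distinct.
Hence, for each continuous test function, its integral against the law in the statement converges to the desired value in mean square with respect to the phases.
Taking a countable dense family of test functions for each $n$, we can choose suitable phases along a subsequence of values of $k$.
\end{proof}

\begin{proposition}
\label{pr:cos}
The zero-noise limits of the tables $D_k$ converge to $\nu$ in total variation.
\end{proposition}

\begin{proof}
Let $h_k\sin\theta$ be the limit density of $D_k$.
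Put $f_k=h_k/(1+h_k)$ and $\eta_k=\partial_\theta f_k$.
We have $|\eta_k|\le e^{-|\log h_k|}\,|\partial_\theta\log h_k|$.
Summing \eqref{eq:levels} over unit intervals shows that $\eta_k$ is bounded in $L^2(\nu)$.
By \eqref{eq:grad}, so is $\nabla f_k$.
Given any subsequence, we can therefore pass to a further one along which $f_k\to f$ almost everywhere and weakly in $H^1_{\rm loc}$.
The maps $T_k$ preserve $\nu$ and converge to $T$ locally uniformly, so $f$ is a first integral of $T$.
We show that $f$ is constant.

\emph{Step 1. A limiting Jacobi equation.}
Let $\widehat M=M\times[-2\delta,2\delta]^\Z$, with points $(x,(b_j)_{j\in\Z})$.
Let $\hat\nu=\nu\otimes\lambda^{\otimes\Z}$, and let $\widehat T$ be the product of $T$ with the shift.
Define
\[
\Pi_k(x)=\big(x,\ (b_k(s(T_k^jx)))_{j\in\Z}\big).
\]
By Lemma~\ref{lm:osc} and invariance of $\nu$, the images of $\nu$ under $\Pi_k$ converge weakly to $\hat\nu$.
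Along a further subsequence, the images of $\eta_k\nu$ converge weakly to a signed measure.
By the Cauchy--Schwarz inequality this measure is $\eta\hat\nu$ for some $\eta\in L^2(\hat\nu)$, and its marginal on $M$ is $f_\theta\,\nu$.

Multiply \eqref{eq:jacobi} for $D_k$ by $\Phi\circ\Pi_k$, where $\Phi$ is continuous and vanishes for $x$ near $\partial M$, and integrate against $\nu$.
Use the invariance of $\nu$ to move $T_k^{\pm1}$ from $\eta_k$ onto the other factors, and let $k\to\infty$.
From now on write $\eta_j=\eta\circ\widehat T^j$, $\ell_j=\ell(T^jx)$ and $(s_j,\theta_j)=T^jx$.
We obtain, $\hat\nu$-almost surely,
\begin{equation}
\label{eq:random}
\frac{\eta_{j-1}+\eta_j}{\ell_{j-1}}+\frac{\eta_j+\eta_{j+1}}{\ell_j}=\frac{2(\kappa(s_j)+b_j)}{\sin\theta_j}\,\eta_j\qquad(j\in\Z).
\end{equation}

\emph{Step 2. The equation has no stationary solution except zero.}
This is in the spirit of the theorems of Furstenberg and Kotani on random Jacobi matrices, but a direct argument is shorter.
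Replace $b_0$ by an independent copy $b_0'$, keeping $x$ and the other $b_j$.
Let $\eta_j'$ be the resulting sequence.
Since $\eta$ is an $L^2$ limit of functions of finitely many coordinates, $\eta_j-\eta_j'\to0$ in $L^2$ as $|j|\to\infty$.
The law of $\ell_j$ does not depend on $j$.
So the Wronskian
\[
w_j=(\eta_{j+1}\eta_j'-\eta_j\eta_{j+1}')/\ell_j
\]
tends to zero in probability as $|j|\to\infty$.

By \eqref{eq:random}, $w_j=w_{j-1}$ for $j\ne0$.
Thus $w_0=w_{-1}=0$.
On the other hand, \eqref{eq:random} at $j=0$ gives
\[
w_0-w_{-1}=\frac{2(b_0-b_0')}{\sin\theta_0}\,\eta_0\eta_0' .
\]
Since $\lambda$ has no atoms, $\eta_0\eta_0'=0$ almost surely.
Given $x$ and $(b_j)_{j\ne0}$, the variables $\eta_0$ and $\eta_0'$ are independent and identically distributed.
Hence $\eta=0$.

It follows that $f_\theta=0$, and $f$ is constant by \eqref{eq:grad}.
So $h_k$ converges almost everywhere to a constant.
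By Theorem~\ref{th:shape}(b), the densities $h_k\sin\theta$ are bounded independently of $k$.
By dominated convergence the constant is $\frac12$, and the densities converge in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
For large $k$, the tables $D_k$ lie within $C\delta$ of $D$ in $C^2$.
Since $\delta$ is arbitrary and analytic tables are dense, Proposition~\ref{pr:cos} gives the first assertion.

Let $\xi$ be uniform and fix $\epsilon$.
We check that $\nu_\epsilon$ depends continuously on the table in total variation.
Suppose that $D'\to D$ and $x'\to x$, and mark with a prime the objects attached to $D'$.
The densities \eqref{eq:two} converge almost everywhere.
By Scheff\'e's lemma and the compactness of $M$,
\[
d:=\sup_x\big\|(P_\epsilon')^2(x,\cdot)-P_\epsilon^2(x,\cdot)\big\|_{\TV}\longrightarrow0 .
\]
For every $n$,
\[
\|\nu_\epsilon'-\nu_\epsilon\|_{\TV}\le nd+\sup_x\|P_\epsilon^{2n}(x,\cdot)-\nu_\epsilon\|_{\TV},
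\]
and the last term tends to zero as $n\to\infty$ by \cite[Theorem~1]{MRSTV}.
This proves continuity.

Consequently the set $\mathcal U_n$ of tables for which $\|\nu_\epsilon-\nu\|_{\TV}<1/n$ for some $\epsilon<1/n$ is open.
It is dense by the first assertion and Theorem~\ref{th:limit}.
The intersection of the sets $\mathcal U_n$ is the required dense $G_\delta$.
\end{proof}

\end{document}
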